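# Non-highest weight representations of $\widehat{so}(1,n)$ and of all noncompact simple current algebras, with Virasoro symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every noncompact simple real Lie algebra, in particular for $so(1,n)$, we construct a continuum of inequivalent unitary non-highest weight representations of the current algebra. Each is irreducible under the currents alone and integrates to the semidirect product of the loop group with the diffeomorphisms of the circle. The level and the Virasoro central charge are zero. Algebras of higher rank are included. A Laplace operator provides a common dense domain for all generators.

## 1. Introduction

A string on AdS has two kinds of symmetry. Isometries of the target, $so(1,n)$ in Euclidean signature and $so(2,n)$ in Lorentzian signature, give currents. Reparametrizations give Virasoro generators. When the central terms vanish, the Fourier modes along a closed curve on the world sheet satisfy

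$$
[J_k(X),J_m(Y)]=J_{k+m}([X,Y]),\quad [L_m,J_k(X)]=-kJ_{m+k}(X),\quad [L_m,L_k]=(m-k)L_{m+k}.
\tag{1}
$$

Unitarity means $J_k(X)^*=-J_{-k}(X)$ for real $X$, and $L_m^*=L_{-m}$.

For a compact algebra one adds central terms and takes a highest weight module. It is irreducible under the currents, and the Sugawara formula supplies the $L_m$ [5]. For a noncompact algebra this route loses unitarity. Zyskin [1] therefore dropped the highest weight condition and described a unitary representation of $\widehat{so}(1,n)$, of level zero, in a Fock space. The Sugawara-like operators of [1] are formal series commuting with the currents, so they do not generate reparametrizations.

That representation is an infinitesimal version of the one of Vershik, Gelfand and Graev [2], and the construction has two limitations. It depends on a measure on the circle and respects only the transformations preserving that measure. It also needs a nontrivial unitary 1-cocycle, which among simple groups exists only for $SO(1,n)$ and $SU(1,n)$ [3]. Its extension to $U(p,q)$ is not unitary [4].

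Other related work includes the continuous series for $\widehat{sl}(2,\mathbf R)$ of [6], the probabilistic $H^3$ model [7], the quasi-invariant measures of [8, 9], and induced representations of $LSL(2,\mathbf R)\rtimes\mathrm{Diff}(S^1)$ based on a formal measure [10]. The difficulty is to have irreducibility under the currents and reparametrization symmetry together. We know of no earlier nontrivial unitary representation with both properties for $so(1,n)$, $n\ge3$, or for a simple algebra of higher real rank.

We remove both limitations. For every noncompact simple real Lie algebra we construct unitary representations of (1) that are irreducible under the currents and integrate to the group. The precise statements are Propositions 2.2 and 3.2. The Fock space is replaced by $L^2$ of a random measurable loop in a flag manifold, which for $so(1,n)$ is the boundary sphere of AdS. The loop is obtained by cutting the circle at random again and again, and running a branching random walk in the group along the pieces.

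## 2. Unitary irreducible representation of the loop group and unitary action of diffeomorphisms

### 2.1

Let $\mathfrak g$ be a noncompact simple real Lie algebra and $G\subset SL(\mathfrak g)$ its adjoint group. Let $B$ be the Killing form, $\theta$ a Cartan involution, and $K$ the corresponding maximal compact subgroup. We use the norm $|X|^2=-B(X,\theta X)$. Then $|X|=\max_{|Y|=1}B(X,Y)$, and operator norms satisfy $\|g^{-1}\|=\|g\|$. Write the Cartan decomposition as $g=ke^{\kappa(g)}k'$, with $\kappa(g)$ in the closed positive chamber of a Cartan subspace $\mathfrak a$.

Let $x_0\subset\mathfrak g$ be the root space of the highest restricted root $\delta$. The minimal parabolic subgroup preserves $x_0$, so

$$\mathcal X=Gx_0=Kx_0$$

is a compact manifold of subspaces of $\mathfrak g$. By the Bruhat decomposition, any two of these subspaces can be moved simultaneously to root spaces. Hence *distinct points of $\mathcal X$ intersect in zero*. We use the metric $d(x,y)=\max\{\mathrm{dist}(u,y):u\in x,\ |u|=1\}$.

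*Example:* for $\mathfrak g=so(1,n)$, $n\geq2$, we have $G=SO_0(1,n)$, and $\mathcal X=S^{n-1}$ with the conformal action.

For $g=ke^{\kappa(g)}k'$ put

$$\sigma_1(g)=\|g\|=e^{\delta(\kappa(g))},\qquad \sigma_2(g)=\|e^{\kappa(g)}|_{x_0^\perp}\|,\qquad x(g)=kx_0,$$

with a Borel choice of $k$. Clearly $\mathrm{dist}(gY,x(g))\le\sigma_2(g)|Y|$. We need three consequences.

First, a unit vector of $x(gh)$ equals $ghY$ with $|Y|\le\|h\|/\|g\|$, and similarly for $hg$. So

$$
d(x(gh),x(g)),\ \ d(x(hg),hx(g))\ \le\ \|h\|^2\sigma_2(g)/\sigma_1(g).
\tag{2}
$$

Second, $|g^{-1}Z|=\max_{|Y|=1}B(Z,gY)$ gives, for $x\in\mathcal X$,

$$
|g^{-1}Z|\le\big(\sigma_2(g)+\sigma_1(g)\,d(x,x(g))\big)|Z|\qquad\text{if }B(Z,x)=0.
\tag{3}
$$

Third, let $y\in\mathcal X$ be uniform, that is, random with the $K$-invariant law. Then

$$
|gu|\ge R^{-1}\sigma_1(g)|u|\quad(u\in y),\qquad d(gy,x(g))\le R\,\sigma_2(g)/\sigma_1(g),
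\tag{4}
$$

where $R^{-1}$ is the least singular value of the orthogonal projection $k'y\to x_0$. The law of $R$ does not depend on $g$. Also $R<\infty$ almost surely, because the determinant of the projection is a nonzero analytic function on the connected group $K$.

A *step* is a random element $\xi\in G$ with density $p(g)=c_\beta\|g\|_2^{-\beta}$ relative to Haar measure, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The volume of norm balls grows polynomially, and $\|g\|_2$ is minimal exactly on $K$. So the law is defined for large $\beta$, and $E\|\xi\|^4\to1$ as $\beta\to\infty$. We fix any $\beta$ with

$$E\|\xi\|^4<3/2.\tag{5}$$

We use the following theorem of Guivarc'h–Raugi and Goldsheid–Margulis [11, Ch. 10]. If $\xi_i\in G$ are i.i.d., $E\log\|\xi_1\|<\infty$, and the support of their law generates a Zariski dense subgroup, then $\kappa(\xi_1\cdots\xi_N)/N$ converges almost surely to a constant in the *open* chamber. Since $\delta$ is the highest root, this gives

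$$
\sigma_i(\xi_1\cdots\xi_N)=e^{\lambda_iN+o(N)},\qquad \lambda_1>\lambda_2\ge0.
\tag{6}
$$

As $\|\xi_N\|=e^{o(N)}$ almost surely, (2) shows that $x(\xi_1\cdots\xi_N)$ converges.

### 2.2

Let $v$ run over finite words in the letters $0,1$, and let $|v|$ be its length, or generation. Start with $I_\emptyset=[0,1]$. Cut each $I_v$ at a uniformly chosen point $t_v$ into a left part $I_{v0}$ and a right part $I_{v1}$. Then $E|I_v|^2=3^{-|v|}$. Take independent steps $\xi_v$, independent of the cuts, and put

$$h_\emptyset=1,\qquad g_v=h_v\xi_v,\qquad h_{v0}=h_{v1}=g_v,\qquad \eta(t)=\lim_{I_v\ni t,\ |v|\to\infty}x(h_v).$$

For fixed $t\in(0,1)$ the limit exists almost surely and is uniform in $\mathcal X$. By Fubini's theorem $\eta$ is a random measurable path. Denote its law by $\nu$.

Let $S^1=\mathbf R/\mathbf Z$, and let $\mathcal L$ be the Polish space of measurable maps $S^1\to\mathcal X$ modulo null sets, with convergence in measure. Choose an independent uniform point $o\in S^1$ and put $\gamma(o+t)=\eta(t)$. The intervals and cut points are moved to the circle in the same way. Let $\mu$ be the law of $\gamma$ on $\mathcal L$. It is rotation invariant.

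The value of an element of $\mathcal L$ at a point means its approximate limit there. By Lebesgue's density theorem, Fubini's theorem and rotation invariance, for each fixed $t$ this value exists almost surely and agrees with the limit above.

Let $\mathcal F_N$ be generated by $o$ and by the $t_v,\xi_v$ with $|v|<N$. Identify each $I_v$ affinely with $[0,1]$. By (2),

$$
\gamma|_{I_v}=h_v\eta_v\qquad(|v|=N).
\tag{7}
$$

Here $I_v$ and $h_v$ are $\mathcal F_N$-measurable. The $\eta_v$ have law $\nu$ and are independent of each other and of $\mathcal F_N$.

### 2.3 Representation in $L^2(\mathcal L,\mu)$

Let $LG=C^\infty(S^1,G)$, let $L_eG$ be its identity component, and let

$$\Gamma=LG\rtimes\mathrm{Diff}_+(S^1).$$

This group acts on $\mathcal L$ by $(f,\psi)\gamma=f\cdot(\gamma\circ\psi^{-1})$.

We use standard properties of the relative entropy $\mathrm{Ent}(Q|P)$. It obeys the chain rule, does not increase under measurable maps, and is the supremum of its values on an increasing generating sequence of $\sigma$-fields. If it is finite, then $Q\ll P$ and

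$$
\big\|\sqrt{dQ/dP}-1\big\|^2_{L^2(P)}\le\mathrm{Ent}(Q|P),\qquad Q(A)\log\frac1{P(A)}\le\mathrm{Ent}(Q|P)+\log2 .
\tag{8}
$$

In particular, small entropy implies small distance in total variation.

*Proposition 2.1.*

1) For $f\in C^1([0,1],G)$ we have $\mathrm{Ent}(f_*\nu|\nu)\le C\|f\|_\infty^2\|f-1\|_{C^1}^2$. The same bound holds for $\mu$ and $f\in LG$.

2) For $\psi\in\mathrm{Diff}_+(S^1)$ we have $\mathrm{Ent}(\psi_*\mu|\mu)\le C\|\psi''/\psi'\|_\infty^2$.

*Proof:* 1) Keep the cuts and replace each $g_v$ by $f(t_v)g_v$. By (2) this replaces $\eta$ by $f\eta$. Write $v'$ for the parent of $v$. The step $\xi_v$ becomes $a_v\xi_v$, where

$$a_\emptyset=f(t_\emptyset),\qquad a_v=h_v^{-1}f(t_{v'})^{-1}f(t_v)h_v .$$

Given the cuts, the joint density of the first generations of the $g_v$ is $\prod p(\xi_v)$, and our transformation preserves Haar measure. Also $a_v$ is independent of $\xi_v$. So the entropy of the transformed data relative to the original data is $\sum_vE\,\phi(a_v)$, where

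$$\phi(a)=E\log\frac{p(\xi)}{p(a\xi)}=\beta\,E\log\frac{\|a\xi\|_2}{\|\xi\|_2}.$$

The function $\phi$ is smooth on $G$ and nonnegative, being a relative entropy. It vanishes at $1$ and is at most $\beta\log\|a\|$. Hence $\phi(a)\le C\|a-1\|^2$. For $v\ne\emptyset$,

$$\|a_v-1\|\le\|f\|_\infty\|f'\|_\infty\|h_v\|^2|I_{v'}|,\qquad \sum_{|v|=N}E\,\|h_v\|^4|I_{v'}|^2\le3\big(\tfrac23E\|\xi\|^4\big)^N .$$

The sum over $N$ converges by (5). This proves the bound for $\nu$. For $\mu$, condition on $o$.

2) Keep the steps and apply $\psi$ to $o$ and to all cuts. This replaces $\gamma$ by $\gamma\circ\psi^{-1}$. The cut in an interval $I$ contributes the entropy of the uniform law relative to the density $\psi'/|\psi(I)|$. By Hoeffding's lemma this contribution is

$$\log\Big(\frac1{|I|}\int_I\psi'\Big)-\frac1{|I|}\int_I\log\psi'\ \le\ \tfrac18\|\psi''/\psi'\|_\infty^2|I|^2 .$$

The point $o$ contributes the same expression with $I=S^1$. Finally, $\sum_vE|I_v|^2=3$. ∎

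Thus $\mu$ is quasi-invariant under $\Gamma$. On $\mathcal H=L^2(\mathcal L,\mu)$ define

$$\pi(a)F=\Big(\frac{da_*\mu}{d\mu}\Big)^{1/2}F\circ a^{-1},\qquad a\in\Gamma .$$

By (8), for $a$ close to $1$ in $C^2$ the constant function $\mathbf 1$ satisfies

$$\|\pi(a)\mathbf 1-\mathbf 1\|\le C\,\mathrm{dist}_{C^2}(a,1).\tag{9}$$

*Proposition 2.2 (main result).* Let $\mathfrak g$ be any noncompact simple real Lie algebra, and let $\beta$ satisfy (5).

1) $\pi$ is a strongly continuous unitary representation of $LG\rtimes\mathrm{Diff}_+(S^1)$, faithful on $LG$.

2) Its restriction to $L_eG$ is irreducible.

3) The number $\lambda_1$ is a unitary invariant of this restriction. As $\beta$ varies, it takes all sufficiently small positive values.

*Proof of 1):* For bounded continuous $F$ we have $\pi(a)F=(F\circ a^{-1})\,\pi(a)\mathbf 1$, which tends to $F$ as $a\to1$ by (9). Such $F$ are dense. If $\pi(f)=1$, then $f\gamma=\gamma$ almost surely. Since $\gamma(t)$ is uniform, $f(t)$ acts trivially on $\mathcal X$. The group $G$ is simple and $x_0$ is not an ideal, so $f(t)=1$. ∎

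For 2) we show that $\mu$ is ergodic under $L_eG$ (Section 2.4), and that the von Neumann algebra $\pi(L_eG)''$ contains all multiplication operators (Sections 2.5 and 2.6).

### 2.4 Ergodicity under the currents

*Proposition 2.3.* Let $z\in G$ be random with a density. Then $\kappa(yzy')-\kappa(y)-\kappa(y')$ is bounded in probability, uniformly in $y,y'\in G$.

*Proof:* Let $\rho$ be an irreducible real finite-dimensional representation with highest restricted weight $\varpi$. In a suitable Euclidean norm, $\log\|\rho(g)\|=\varpi(\kappa(g))$. Such weights span $\mathfrak a^*$. So it suffices to bound $\log\|A\rho(z)A'\|$ in probability, uniformly over matrices $A,A'$ of norm one.

The upper bound is clear. If the lower bound failed, compactness would give $A,A'$ of norm one with $A\rho(z)A'=0$ with positive probability. By analyticity $A\rho(G)A'=0$, contradicting irreducibility. ∎

*Proposition 2.4.* Every $L_eG$-invariant $F\in L^\infty(\mu)$ is constant.

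*Proof:* Fix a bounded Borel version of $F$. Let $\mu_N$ be the conditional law of $\gamma$ given $\mathcal F_N$. Let $\mathcal G_N$ be the group of $G$-valued maps that are $C^1$ on each closed interval of generation $N$, with jumps allowed at the endpoints.

By (7) and Proposition 2.1, $\mu_N$ is quasi-invariant under $\mathcal G_N$, and $f_*\mu_N\to\mu_N$ in total variation as $f\to1$. Approximating $F$ by continuous functions, we get $F\circ f\to F$ in $L^1(\mu_N)$. So the stabilizer $S_N\subset\mathcal G_N$ of $F\in L^1(\mu_N)$ is a closed subgroup. Almost surely it contains a fixed countable dense subset of $L_eG$, and hence all of $L_eG$.

*Step 1: changes in small intervals.* Call a sequence of $\mathcal F_N$-measurable elements $b_N\in\mathcal G_N$ *moderate* if it has the following form. It equals $1$ outside two intervals of generation $N$. On each of those it equals $h_vc_vh_v^{-1}$, where the norms of $c_v$ in $C^1[0,1]$ are bounded in probability as $N\to\infty$. We claim that then

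$$F(b_N\gamma)-F(\gamma)\to0\quad\text{in probability.}$$

Let $F_N=E[F(\gamma)|\mathcal F_N]$ and $A_N=\{\gamma':|F(\gamma')-F_N|>\epsilon\}$. By martingale convergence, $\mu_N(A_N)\to0$ in probability. The map $b_N$ replaces $\eta_v$ by $c_v\eta_v$ in (7), so $\mathrm{Ent}(b_{N*}\mu_N|\mu_N)$ is bounded in probability. By (8), $b_{N*}\mu_N(A_N)\to0$ in probability as well. This proves the claim.

Consequently, if $fb_N^{-1}\in S_N$ almost surely for a moderate sequence and all large $N$, then $F(f\gamma)=F(\gamma)$ almost surely.

*Step 2: all smooth loops.* Given $f\in LG$, take a smooth path $c$, equal to $1$ near both ends, in the homotopy class of $f$. Put $b_N=h_vch_v^{-1}$ on one interval of generation $N$, and $b_N=1$ elsewhere. Then $fb_N^{-1}\in L_eG$. So $F$ is $LG$-invariant, and $S_N\supset LG$ almost surely.

*Step 3: one jump.* Fix $M$, an element $j\in G$, and an endpoint $t$ of generation $M$, that is, $t=o$ or $t=t_w$ with $|w|<M$. Let $f$ be $\mathcal F_M$-measurable, smooth off $t$, equal to $1$ just to the left of $t$, and equal to $j$ just to the right.

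For large $N$, let $h_-,h_+$ be the elements $h_v$ of the two intervals of generation $N$ to the left and right of $t$. If $t=t_w$, then

$$h_-=g_w\xi_{w0}\,y_-,\qquad h_+=g_w\xi_{w1}\,y_+,$$

where $y_\pm$ are products of later steps. If $t=o$, the same holds with $w=\emptyset$ and with $\xi_0,\xi_1$ interchanged. Thus $h_-^{-1}jh_+=y_-^{-1}z_jy_+$, where $z_j$ has a density, does not depend on $N$, and is independent of $(y_-,y_+)$. Write Cartan decompositions

$$h_-^{-1}h_+=k_1e^Hk_2,\qquad h_-^{-1}jh_+=k_3e^{H'}k_4 .$$

Proposition 2.3, applied to $z_1$ and $z_j$, shows that $H'-H$ is bounded in probability. Hence so are $a_-=k_1k_3^{-1}$ and $a_+=k_2^{-1}e^{H'-H}k_4$. They satisfy

$$j=(h_-a_-h_-^{-1})^{-1}(h_+a_+h_+^{-1}).$$

On the two intervals choose smooth paths $c_\pm$, equal to $a_\pm$ near $t$ and to $1$ near the other end. Choose them measurably, with $C^1$ norms bounded for $a_\pm$ in compact sets. The resulting sequence $b_N$ is moderate. By the last identity the jumps of $f$ and $b_N^{-1}$ cancel, so $fb_N^{-1}\in LG$. Therefore $F(f\gamma)=F(\gamma)$ almost surely.

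*Step 4: $F$ does not depend on the steps.* Apply Step 3 to all endpoints of generation $M$ and all $j$ in a countable dense subgroup of $G$. A function that is constant on the intervals of generation $M$ and takes values in this subgroup is a smooth loop times a product of such one-jump maps. Since $S_M$ is closed, it almost surely contains all functions constant on these intervals.

Take the function equal to $h_v^{-1}$ on $I_v$. By (7), $F(\gamma)$ is almost surely a function of the cuts and of the $\xi_v$ with $|v|\ge M$. This holds for all $M$. Kolmogorov's zero-one law, applied conditionally on $o$ and the cuts, shows that $F(\gamma)$ is a function $\Phi$ of $o$ and the cuts alone.

*Step 5: $F$ does not depend on the cuts.* Realize them by independent uniform points $U=(U_0,U_1,\dots)$ of $S^1$. Namely, $o=U_0$, and $t_v$ is the first $U_i$ in the interior of $I_v$. Let $\mu^U$ be the conditional law of $\gamma$ given $U$. Then $F=\Phi(U)$ holds $\mu^U$-almost everywhere, for almost every $U$.

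Let $U'$ be obtained by a fixed permutation of $U_0,\dots,U_N$. The $N+1$ arcs cut out by these points occur as intervals $I_v$ for both $U$ and $U'$, and they are subdivided in the same way. On such an arc $\gamma=g_v\eta'_v$, where $\eta'_v$ is built from that subdivision and from the steps strictly below $v$. Given $U$, the $N+1$ elements $g_v$ are independent of the $\eta_v'$ and have a strictly positive joint density. The same is true given $U'$.

Hence $\mu^U$ and $\mu^{U'}$ are equivalent, and $\Phi(U)=\Phi(U')$ almost surely. By the Hewitt–Savage law [13], a function of an i.i.d. sequence that is invariant under finite permutations is almost surely constant. ∎

### 2.5 Currents concentrated near a point

We now show that a small current near $t$ can detect the subspace $\gamma(t)$. At a suitable amplitude, a generic direction in $\mathfrak g$ moves $\mathbf 1$ to an almost orthogonal vector, while directions nearly $B$-orthogonal to $\gamma(t)$ have almost no effect.

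Fix $t\in S^1$, a number $\tau>0$, and $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi(0)=1$. For large $N$ put

$$\epsilon_N=e^{-N/2-N^{2/3}},\qquad s_N=t+e^{-N/2+N^{2/3}},\qquad \chi_N(s)=\chi\Big(\frac{s-t}{\epsilon_N}\Big),\qquad r=e^{-\tau N},$$

$$f_X=\exp(r\chi_NX)\in L_eG,\qquad \Psi_X=\pi(f_X)\mathbf 1\qquad(X\in\mathfrak g).$$

The dependence of $r$, $f_X$ and $\Psi_X$ on $N$ is suppressed. Let $x_N\in\mathcal X$ be a Borel function of $\gamma(s_N)$ with finitely many values, such that $d(x_N,\gamma(s_N))\le e^{-\lambda_1N}$. The loops $f_X$ do not change $x_N$. Let $\Pi_N=\Pi_N(\gamma)$ be the orthogonal projector onto $\{Z:B(Z,x_N)=0\}$.

*Proposition 2.5.* As $N\to\infty$, $x_N\to\gamma(t)$ in probability. Moreover:

1) If $\tau>\lambda_1$, then $\Psi_X\to\mathbf 1$ for every $X$.

2) If $\tau>\max(\lambda_2,\lambda_1/2)$, then for all $X,W\in\mathfrak g$,
$$\int|\Psi_{X+\Pi_N(\gamma)W}(\gamma)-\Psi_X(\gamma)|^2\,d\mu(\gamma)\to0 .$$

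3) If $\tau<\lambda_1$, then $\iint_{D\times D}\langle\Psi_X,\Psi_Y\rangle\,dX\,dY\to0$ for every ball $D\subset\mathfrak g$. The integrand is nonnegative.

*Proof:* Write $A_N\lesssim e^{cN}$ if $P(A_N>e^{(c+\epsilon)N})\to0$ for every $\epsilon>0$. Let $I_v\subset I_w$ be the intervals containing $t$ in generations $N$ and $M=N-\lceil4N^{2/3}\rceil$.

Since $o$ is uniform, the relative position of $t$ in its interval of any generation is uniform. The ratios of successive lengths are independent with density $2u$ on $(0,1)$, and their logarithms have mean $-1/2$ and finite variance. So $\log|I_v|+N/2$ and $\log|I_w|+M/2$ are of order $\sqrt N$ in probability. Hence $|I_v|/\epsilon_N\lesssim1$, and the event

$$E_N=\{\mathrm{supp}\,\chi_N\subset I_v,\ \ s_N\in I_w\setminus I_v\}\in\mathcal F_N$$

has probability tending to one.

The elements $h_w$, $h_v$ and $h_w^{-1}h_v$ are products of $M$, $N$ and $N-M$ independent steps. So (6) applies to the first two, and $\|h_w^{-1}h_v\|\lesssim1$. Given $\mathcal F_M$, on the event $s_N\in I_w$, each of $h_w^{-1}\gamma(t)$ and $h_w^{-1}\gamma(s_N)$ is uniform. By (4),

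$$
d(\gamma(t),x(h_w)),\ \ d(\gamma(s_N),x(h_w))\ \lesssim\ e^{(\lambda_2-\lambda_1)N}.
\tag{10}
$$

In particular $x_N\to\gamma(t)$. Let $B^*(x,y)$ be the maximum of $|B(u,u')|$ over unit vectors $u\in x$, $u'\in y$. The first inequality of (4) and the invariance of $B$ under $h_w$ give

$$B^*(\gamma(s_N),\gamma(t))\lesssim e^{-2\lambda_1N}.\tag{11}$$

From (3) and (10) we get

$$\|h_v^{-1}\Pi_N\|\le\|h_v^{-1}h_w\|\,\|h_w^{-1}\Pi_N\|\lesssim e^{\lambda_2N}.\tag{12}$$

To prove 2), put $Z=\Pi_NW$. The finitely many level sets of $x_N$ are invariant under all $f_Y$. So $\Psi_{X+Z(\gamma)}(\gamma)^2$ is the density of the law of $f_{X+Z}\gamma$. Since $(\sqrt a-\sqrt b)^2\le|a-b|$, it suffices to show that the laws of $\ell\gamma$ and $\gamma$ become close in total variation, where $\ell=f_X^{-1}f_{X+Z}$.

Condition on $\mathcal F_N$ and on all the data in the intervals of generation $N$ other than $I_v$. On $E_N$ this fixes $Z$, and $\ell$ only replaces $\eta_v$ by $(h_v^{-1}\ell h_v)\eta_v$. By the Campbell–Hausdorff formula, $\log\ell=r\chi_NZ+O(r^2)$, and the remainder has derivative $O(r^2|\chi_N'|)$. After $I_v$ is rescaled to $[0,1]$, we have $\|\chi_N\|_{C^1}\lesssim1$. So by (12),

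$$\|h_v^{-1}\log\ell\|_{C^1[0,1]}\lesssim e^{\max(\lambda_2-\tau,\ \lambda_1-2\tau)N}.$$

The exponent is negative. Hence $h_v^{-1}\ell h_v=\exp(h_v^{-1}\log\ell)$ tends to $1$ in $C^1[0,1]$ in probability, and Proposition 2.1 gives 2). The same argument with $\ell=f_X$ and the bound $e^{(\lambda_1-\tau)N}$ gives 1).

To prove 3), fix $\tau'\in(\tau,\lambda_1)$ and put

$$A_X=\{\gamma:\ B^*(\gamma(s_N),e^{-rX}\gamma(t))\le e^{-2\tau'N}\}.$$

By the Cauchy–Schwarz inequality,

$$\langle\Psi_X,\Psi_Y\rangle\le P(f_X\gamma\notin A_X)^{1/2}+P(f_Y\gamma\in A_X)^{1/2}.$$

The first term does not depend on $X$ and tends to zero by (11).

For the second term, fix $\gamma$ and choose unit vectors $u\in\gamma(s_N)$, $u'\in\gamma(t)$ as close to each other as possible. By (10), $|u-u'|\to0$ in probability. Uniformly on $D\times D$, Taylor's formula gives

$$r^{-2}B(u,e^{-rX}e^{rY}u')=q(X,Y)+O(r),$$

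where $q$ is a polynomial of degree at most two. Its quadratic part at $X=0$ is $-\frac12B([Y,u],[Y,u'])$. For $u'=u$ and $Y=\theta u$ this equals $-\frac12|[\theta u,u]|^2=-\frac12|\delta|^2$. So, with probability tending to one, the norm of the coefficient vector of $q$ is at least a fixed $c>0$.

If $f_Y\gamma\in A_X$, then $|q(X,Y)|\le2e^{-2(\tau'-\tau)N}+O(r)$, and this bound tends to zero. For polynomials of degree at most two and of norm at least $c$, the volume of $\{|q|\le\epsilon\}\cap(D\times D)$ tends to zero with $\epsilon$, uniformly in $q$. This follows by normalizing $q$ and using compactness. Fubini's theorem now gives $\iint_{D\times D} P(f_Y\gamma\in A_X)\,dX\,dY\to0$, which proves 3). ∎

### 2.6 Multiplication operators and irreducibility

Call a bounded function on $\mathcal L$ *remote* if it depends only on the restriction of $\gamma$ to the complement of some neighbourhood of $t$. Remote functions are dense in $\mathcal H$. For large $N$, multiplication by a given remote function commutes with all $\pi(f_X)$.

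*Proposition 2.6.* For $t\in S^1$ and $\varphi\in C(\mathcal X)$, multiplication by $\varphi(\gamma(t))$ belongs to $\pi(L_eG)''$.

*Proof:* By (6) we can choose $\tau$ with $\max(\lambda_2,\lambda_1/2)<\tau<\lambda_1$. Take $\omega\in C_c^\infty(\mathfrak g)$ with $\int|\omega|^2=1$, and put

$$(V_NF)(\zeta)=(2\pi)^{-\dim\mathfrak g/2}\int_{\mathfrak g}e^{-iB(\zeta,X)}\,\omega(X)\,\pi(f_X)F\,dX,\qquad\zeta\in\mathfrak g .$$

By Plancherel's theorem, $V_N:\mathcal H\to L^2(\mathfrak g\times\mathcal L)$ is an isometry. So $P_N=|V_N\mathbf 1|^2\,d\zeta\,d\mu$ is a probability measure. We show that under $P_N$ the vector $\zeta$ is long but stays near the subspace $x_N$.

By Proposition 2.5(3), $\|(V_N\mathbf 1)(\zeta)\|\to0$ uniformly in $\zeta$. Hence $|\zeta|\to\infty$ in $P_N$-probability.

Next let $|W|\le1$ and $Z=\Pi_NW$. Plancherel's theorem on each level set of $x_N$ gives

$$\int|e^{iB(\zeta,Z)}-1|^2\,dP_N=\iint|\omega(X+Z)\Psi_{X+Z}-\omega(X)\Psi_X|^2\,dX\,d\mu .$$

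Split the difference as $\omega(X+Z)(\Psi_{X+Z}-\Psi_X)+(\omega(X+Z)-\omega(X))\Psi_X$. The first term tends to zero in $L^2$, by Proposition 2.5(2) and dominated convergence. The second has norm at most $C|W|$.

Now $B(\zeta,Z)$ is minus the Euclidean product of $\Pi_N\theta\zeta$ and $W$. So the characteristic functions $\phi_N$ of the vectors $\Pi_N\theta\zeta$ satisfy $\limsup_N|1-\phi_N(W)|\le C|W|$. By Lévy's truncation inequality these vectors are bounded in $P_N$-probability. Their length is $\mathrm{dist}(\zeta,x_N)$. Therefore

$$\mathrm{dist}(\zeta/|\zeta|,x_N)\to0\quad\text{in }P_N\text{-probability.}$$

The unit spheres of the subspaces $x\in\mathcal X$ are disjoint, and their union is compact. The function equal to $\varphi(x)$ on the sphere of $x$ is continuous on this union. Extend it to a continuous function $\tilde\varphi$ on the unit sphere of $\mathfrak g$. Then $\tilde\varphi(\zeta/|\zeta|)-\varphi(x_N)\to0$ in $L^2(P_N)$. Define the uniformly bounded operators

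$$\Theta_N=V_N^*\ \tilde\varphi(\zeta/|\zeta|)\ V_N .$$

Every bounded operator commuting with all $\pi(f_X)$ commutes with $\Theta_N$, so $\Theta_N\in\pi(L_eG)''$. Multiplication by $\varphi(x_N)$ commutes with all $\pi(f_X)$, so $V_N^*\varphi(x_N)V_N=\varphi(x_N)$. It follows that $\|\Theta_N\mathbf 1-\varphi(x_N)\|\to0$, and hence $\Theta_N\mathbf 1\to\varphi(\gamma(t))$.

For remote $F$ and large $N$ we have $\Theta_NF=F\,\Theta_N\mathbf 1$. So $\Theta_N$ converges strongly to multiplication by $\varphi(\gamma(t))$. ∎

*Proof of Proposition 2.2, parts 2) and 3):* An operator commuting with $\pi(L_eG)$ commutes with all $\varphi(\gamma(t))$, and hence with their integrals over arcs. Countably many such integrals separate the points of $\mathcal L$, so they generate the maximal abelian algebra $L^\infty(\mu)$. The operator is therefore multiplication by an $L_eG$-invariant function. By Proposition 2.4 it is a scalar. This proves 2).

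The loops $f_X$ depend on $\tau$ and $N$, but not on $\beta$. If $\tau>\lambda_1$, then $\pi(f_X)\to1$ strongly for all $X$, by Proposition 2.5(1) and the density of remote functions. If $\tau<\lambda_1$, this fails by Proposition 2.5(3). So $\lambda_1$ is a unitary invariant.

It remains to find its range. Let $u$ be a unit vector in one of the subspaces $x\in\mathcal X$. By the Iwasawa decomposition and the right $K$-invariance of $p$, the law of $|\xi u|$ does not depend on $u$. So $\log|\xi_1\cdots\xi_Nu|$ is a sum of $N$ i.i.d. terms. Comparing with (4) and (6) gives Furstenberg's formula $\lambda_1=E\log|\xi u|$. This is continuous in $\beta$, positive by (6), and tends to zero as $\beta\to\infty$. This proves 3). ∎

## 3. Laplace operator and operators $L_m$

### 3.1 Laplace operator

The Lie algebra $\mathfrak l$ of $\Gamma$ consists of currents and vector fields. As a vector space it is $C^\infty(S^1,\mathfrak g\oplus\mathbf R)$. For $Y\in\mathfrak l$, let $T[Y]$ be the skew-adjoint generator of $\pi(\exp\epsilon Y)$.

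By (9) and the spectral theorem, $\mathbf 1$ is in the domain of $T[Y]$, and $\|T[Y]\mathbf 1\|\le C\|Y\|_{C^2}$. Also by (9), two smooth curves in $\Gamma$ that agree to first order at $\epsilon=0$ move $\mathbf 1$ to vectors at distance $O(\epsilon^2)$. Applied to $\exp\epsilon Y\exp\epsilon Y'$ and $\exp\epsilon(Y+Y')$, this shows that $T[Y]\mathbf 1$ is linear in $Y$.

Let $\mathfrak h$ be the Sobolev $H^3$ completion of $\mathfrak l$. Its trigonometric orthonormal basis $e_i$ satisfies $\sum\|e_i\|_{C^2}^2<\infty$. So for $F=\mathbf 1$ the map $\nabla F:Y\mapsto T[Y]F$ is Hilbert–Schmidt from $\mathfrak h$ to $\mathcal H$. The operators $\mathrm{Ad}(a)$ are bounded on $\mathfrak h$, and

$$\nabla(\pi(a)F)=\pi(a)\circ\nabla F\circ\mathrm{Ad}(a^{-1}).\tag{13}$$

Hence $\nabla$ is defined on the span of $\pi(\Gamma)\mathbf 1$, which is dense by irreducibility. It is closable because each $T[Y]$ is closed. Let $\mathcal D^1$ be the domain of its closure, with the graph norm. Both (13) and $\nabla F(Y)=T[Y]F$ remain true on $\mathcal D^1$.

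Let $a_z\in\Gamma$ depend smoothly on $z\in\mathbf R^d$. For $F\in\mathcal D^1$,

$$\partial_i\,\pi(a_z)F=\nabla(\pi(a_z)F)\big((\partial_ia_z)a_z^{-1}\big).\tag{14}$$

On the span of the orbit of $\mathbf 1$, this follows from the remark about curves agreeing to first order. By (13) the right side is continuous in $z$ and locally bounded by $C\|\nabla F\|$, so (14) extends to $\mathcal D^1$.

*Definition: operator $\Delta$.* Put $\Delta=\nabla^*\nabla$. This is the nonnegative self-adjoint operator with quadratic form $\sum_i\|T[e_i]F\|^2$. Let $\mathcal D$ consist of those $F$ for which $z\mapsto\pi(a_z)F$ is a smooth map into $\mathcal D^1$, for every smooth family $a_z$.

*Proposition 3.1.*

1) $\mathcal D$ contains $\bigcap_k\mathrm{Dom}\,\Delta^k$. In particular, it is dense.

2) $\mathcal D$ is invariant under $\pi(\Gamma)$ and under all $T[Y]$. On it, $T$ is a representation of $\mathfrak l$ by essentially skew-adjoint operators.

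*Proof:* 1) By (13), the quadratic form of $\pi(a_z)\Delta\pi(a_z)^{-1}$ is $\langle\nabla F\circ A_z,\nabla F\rangle$, where $A_z=\mathrm{Ad}(a_z)\mathrm{Ad}(a_z)^*$.

The operator $A_z^{-1}$ has quadratic form $\|\mathrm{Ad}(a_z^{-1})Y\|_{H^3}^2$. Here $\mathrm{Ad}(a_z^{-1})Y$ is a smooth matrix function times $Y\circ\psi_z$, where $\psi_z$ is the diffeomorphism part of $a_z$. After the substitution $s=\psi_z(t)$, this form is an integral of products of $Y,Y',Y'',Y'''$ with coefficients smooth in $(z,s)$. Thus $A_z^{-1}$, and hence $A_z$, is smooth in operator norm. By the Lax–Milgram theorem,

$$\mathcal R_z=\pi(a_z)(1+\Delta)^{-1}\pi(a_z)^{-1}$$

is a norm-smooth family of operators $\mathcal H\to\mathcal D^1$.

Suppose that $\pi(a_z)F$ is $C^k$ in $\mathcal H$. Then $\pi(a_z)(1+\Delta)^{-1}F=\mathcal R_z\pi(a_z)F$ is $C^k$ in $\mathcal D^1$. By (14) it is $C^{k+1}$ in $\mathcal H$. Every vector has continuous orbits, so induction proves 1).

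2) Invariance follows by considering the families $a_za$ and $a_z\exp\epsilon Y$. Linearity of $T$ holds on $\mathcal D^1$. Differentiating

$$\pi(e^{\epsilon Y})T[Y']F=\nabla(\pi(e^{\epsilon Y})F)\big(\mathrm{Ad}(e^{\epsilon Y})Y'\big)$$

at $\epsilon=0$ gives the commutation relations. Finally, a dense subspace of the domain of a generator is a core if it is invariant under the one-parameter group. ∎

### 3.2 Operators $L_m$

*Definition: operators $J_k$ and $L_m$.* Extend $T$ complex-linearly on $\mathcal D$, and put

$$J_k(X)=T[e^{2\pi ikt}X],\qquad L_m=\frac1{2\pi i}\,T[e^{2\pi imt}\partial_t].$$

*Proposition 3.2.*

1) On $\mathcal D$ these operators satisfy (1) and the unitarity relations.

2) A bounded operator commuting with the one-parameter groups of all real trigonometric polynomial currents is a scalar.

3) No nonzero vector of $\mathcal D$ is annihilated by all $J_k(X)$ with $k>0$, or by all $J_k(X)$ with $k<0$.

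*Proof:* Diffeomorphisms act on currents by $Y\mapsto Y\circ\psi^{-1}$. So in $\mathfrak l$ we have $[y\partial_t,Y]=-yY'$ and $[y\partial_t,z\partial_t]=(y'z-yz')\partial_t$. With Proposition 3.1 this gives 1).

The exponentials of trigonometric polynomials generate a dense subgroup of $L_eG$, so 2) follows from Proposition 2.2.

For 3), let $X$ be real. The operator $J_k(X)$ commutes with its formal adjoint $-J_{-k}(X)$, so $\|J_k(X)F\|=\|J_{-k}(X)F\|$. A vector as in 3) is therefore annihilated by all nonzero modes, and then by the zero modes, since $\mathfrak g=[\mathfrak g,\mathfrak g]$. It is fixed by $L_eG$. As $\pi$ is irreducible and faithful on $L_eG$, the vector is zero. ∎

*Remark.* By Schur's lemma, the currents determine each $\pi(\psi)$ up to a phase. In this sense the $L_m$ come from the currents, as they do in the Sugawara construction. We do not claim a quadratic formula for them.

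## 4. Conclusions

Every noncompact simple current algebra on the circle has a continuum of irreducible unitary non-highest weight representations on which all reparametrizations act unitarily. Compared with the Fock representation of [1, 2], the symmetry grows from rotations to $\mathrm{Diff}_+(S^1)$, and the restriction to $so(1,n)$ and $su(1,n)$ disappears. In particular, $so(2,n)$ with $n\ge3$ and the exceptional algebras are covered. As in [1], the level is zero. We have not treated nonzero central terms, or the relation with the Yang–Mills loop equation suggested there.

## 5. Acknowledgments

Several ingredients are borrowed. Recursive random cutting of an interval goes back to Dubins and Freedman [12]. Proposition 2.1 is an entropy form of Kakutani's criterion for product measures. Convergence of random products to the boundary is Furstenberg's theory [11], and matrix products along trees appear, for example, in [14]. Proving irreducibility by recovering multiplication operators and then using ergodicity is a method developed by Ismagilov and Kosyak [15]. The operators $\Theta_N$ are modelled on the microlocal defect measures of Tartar and Gérard [16]. The use of a Laplacian to produce smooth vectors is due to Nelson [17].
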